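\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Theo]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Kb}[1]{{\mathcal K}^b(\operatorname{proj}#1)}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\lra}{\longrightarrow}

\title{Tilting and endomorphism rings of simple modules}
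\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Derived equivalences preserve the number of simple modules of an Artin algebra. We prove that those given by two-term complexes also preserve the endomorphism rings of the simple modules, counted with multiplicities. More generally, if $T$ is any two-term silting complex over an Artin algebra $A$, then $A$ and $\End(T)$ have Morita equivalent semisimple quotients. No assumption is made on the ground ring or the representation type, and $T$ need not be reachable by mutations. The proof rests on a theorem about kernels of surjective derivations. It applies also to $\tau$-tilting modules, cluster-tilting objects, non-commutative crepant resolutions in dimension three, and group actions. The corresponding question for longer tilting complexes remains open.
\end{abstract}

{\footnotesize\tableofcontents}

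\section{Introduction}\label{sect1}

A basic task in the study of equivalences between algebras is to find out what they remember about simple modules. Derived equivalent Artin algebras have the same number of simple modules \cite{Ric}. For stable equivalences and non-projective simple modules, the analogous statement is a conjecture of Auslander and Reiten \cite[p.~409]{ARS}. Over a field that is not algebraically closed, the number is only a shadow of a finer datum. Write
$$A/\rad(A)\simeq M_{n_1}(D_1)\times\cdots\times M_{n_s}(D_s)$$
with division algebras $D_i$. These are the endomorphism rings of the simple right $A$-modules. We call them the \emph{residue division algebras} of $A$, and denote the multiset of their isomorphism classes by $\DD(A)$.

For hereditary algebras the behaviour of this multiset is well understood, by work of Dlab and Ringel \cite{DR} and of Ringel \cite{Rin1,Rin2}.

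\smallskip
\textbf{Theorem} (Ringel). \emph{Over a hereditary Artin algebra, the endomorphism rings of the members of a complete exceptional sequence are, up to order, those of the simple modules.}

\smallskip
In particular, tilting a hereditary algebra does not change $\DD(A)$. It is natural to ask whether heredity matters.

\medskip
\textbf{Question}: Let $A$ be an Artin algebra and $B$ the endomorphism algebra of a tilting module, or of a tilting or silting complex, over $A$. Is $\DD(B)=\DD(A)$?

\medskip
We are not aware of an answer in the literature, even for classical tilting modules. Two standard methods give partial information. First, a mutation replaces an indecomposable summand by one with the same residue division algebra, so the answer is positive for complexes reachable from $A$ by mutations. Ringel's theorem is likewise tied to the transitivity of a braid group action. But two-term silting complexes are in general not connected by mutations; an example comes from the Markov quiver \cite[Example 4.3]{Pla}. Second, one may use $K$-theory and other additive invariants, but these do not determine a semisimple algebra up to Morita equivalence. Indeed, Tabuada and Van den Bergh \cite{TV} showed that $k\times(D\otimes_kD')$ and $D\times D'$ have isomorphic non-commutative motives if $D$ and $D'$ are central division $k$-algebras of coprime indices.

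In this article we answer the question for all two-term complexes, and thus for all classical tilting modules. We do not settle it for complexes of greater length.

Let $R$ be a complete commutative noetherian local ring, for instance a field or an artinian local ring. A \emph{Noether algebra} is an $R$-algebra that is finitely generated as an $R$-module. Every Artin algebra is a finite product of algebras of this kind.

\begin{Theo}\label{main1}
Let $A$ be a Noether algebra, $T$ a two-term presilting complex over $A$, and $B:=\End_{\Kb{A}}(T)$.

$(1)$ $\DD(B)$ is a submultiset of $\DD(A)$.

$(2)$ If $T$ is silting, then $\DD(B)=\DD(A)$. Thus $A/\rad(A)$ and $B/\rad(B)$ are Morita equivalent over $R$.
\end{Theo}

We deduce this from a statement in ring theory. Kernels of derivations are arbitrary in general: by Brenner \cite{Bre}, every finite-dimensional algebra is the centralizer of two matrices, and hence the kernel of an inner derivation of a full matrix algebra. Surjectivity changes the picture.

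\begin{Theo}\label{main2}
Let $\Lambda$ be a Noether algebra, $W$ a $\Lambda$-bimodule, and $\delta:\Lambda\to W$ a surjective $R$-linear derivation. Then $\DD(\Ker\delta)$ is a submultiset of $\DD(\Lambda)$.
\end{Theo}

The proofs proceed in three steps. We first view the differential of a two-term complex as an element of a bimodule. The complex is presilting exactly when the corresponding inner derivation is surjective, and its chain endomorphisms form the kernel. Next we descend from $\Lambda$ to this kernel through a chain of subalgebras, removing one simple quotient of the bimodule at a time. Finally, each link of the chain either leaves the semisimple quotient unchanged or is governed by a rigid representation of a bimodule over two division algebras, where reflections apply. The descent is a coordinate-free form of regularization and edge reduction for matrix problems \cite{Dro,CB}. It takes the place of a sequence of mutations, which need not exist.

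For an object $X$ we write $\DD(X):=\DD(\End(X))$. The first consequence refines the equality of the numbers of indecomposable summands in several settings; compare \cite{AIR,DK,IR}.

\begin{Koro}\label{cor1}
$(1)$ If $T$ is a tilting module of projective dimension at most $1$ over a Noether algebra $A$, then $\DD(T)=\DD(A)$.

$(2)$ If $(M,P)$ is a $\tau$-rigid pair over an Artin algebra $A$, then $\DD(M)\sqcup\DD(P)$ is a submultiset of $\DD(A)$. Equality holds for support $\tau$-tilting pairs.

$(3)$ Any two cluster-tilting objects $T$ and $T'$ of a Hom-finite Krull--Schmidt triangulated $R$-category satisfy $\DD(T)=\DD(T')$.

$(4)$ If $R$ is a normal Gorenstein domain of dimension $3$, then all non-commutative crepant resolutions of $R$ have the same residue division algebras.
\end{Koro}

The theorem also has content over algebraically closed fields, once symmetries are taken into account.

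\begin{Koro}\label{cor2}
Let a finite group $G$ act by automorphisms on a finite-dimensional algebra $A$ over an algebraically closed field. Let $T$ be a basic two-term silting complex whose isomorphism class is fixed by $G$. Then the indecomposable summands of $T$ and the simple $A$-modules form isomorphic $G$-sets.
\end{Koro}

The Grothendieck group shows only that these two $G$-sets have isomorphic integral permutation modules. This is strictly weaker, by an example of Scott for $\mathrm{PSL}_2(29)$ \cite{Sco}.

\smallskip
Section \ref{sect2} contains notation and the case of two division algebras. Theorem \ref{main2} is proved in Section \ref{sect3}. In Section \ref{sect4} we prove Theorem \ref{main1} and its corollaries, show by examples that the hypotheses are needed, and list some open problems.

\section{Preliminaries}\label{sect2}

In this section we fix conventions, recall the terminology of silting theory, and treat the smallest case of our problem.

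\subsection{Definitions and notation}

Let $\mm$ be the maximal ideal of $R$, and $k:=R/\mm$. Algebras are Noether $R$-algebras, modules are finitely generated right modules, and $R$ acts centrally on all bimodules. Maps are composed from right to left. The members of $\DD(\Lambda)$ are taken up to isomorphism of $R$-algebras, and $\DD(0)$ is empty. Inclusions $\subseteq$ and unions $\sqcup$ of multisets respect multiplicities.

We shall use the following facts without further comment. One has $\mm\Lambda\subseteq\rad(\Lambda)$. If $I$ is an ideal contained in $\rad(\Lambda)$, then $\DD(\Lambda/I)=\DD(\Lambda)$. Finally, $\DD(\Lambda\times\Gamma)=\DD(\Lambda)\sqcup\DD(\Gamma)$.

A \emph{derivation} $\delta:\Lambda\to W$ is an $R$-linear map such that $\delta(xy)=\delta(x)y+x\delta(y)$. Then $\delta(1)=0$, and $\delta^{-1}(W')$ is a subalgebra of $\Lambda$ for every sub-bimodule $W'$ of $W$.

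\subsection{Rigid objects and silting complexes}

An $R$-linear category is \emph{Hom-finite} if its morphism spaces are finitely generated $R$-modules. Let $\CC$ be a Hom-finite Krull--Schmidt triangulated $R$-category. For $X\in\CC$, let $\ind(X)$ be the set of isomorphism classes of indecomposable summands of $X$. Then $\DD(X)$ consists of the algebras $\End(Y)/\rad(\End(Y))$, one for each $Y\in\ind(X)$.

An object $X$ is \emph{rigid} if $\Hom(X,X[1])=0$, and \emph{presilting} if $\Hom(X,X[i])=0$ for all $i>0$. A presilting object is \emph{silting} if it generates $\CC$ as a thick subcategory. An object $T$ is \emph{cluster-tilting} if
$$\add(T)=\{X\mid\Hom(T,X[1])=0\}=\{X\mid\Hom(X,T[1])=0\}.$$

The homotopy category $\Kb{A}$ of bounded complexes of projective $A$-modules is Hom-finite and Krull--Schmidt, because $R$ is complete. A complex in it is \emph{two-term} if it is concentrated in degrees $-1$ and $0$. We need one result from silting theory.

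\begin{Lem}[{\cite[Corollary 2.28]{AI}}]\label{count}
If $T$ and $T'$ are silting objects of a Krull--Schmidt triangulated category, then $|\ind(T)|=|\ind(T')|$.
\end{Lem}

\subsection{Rigid representations of a bimodule}\label{sect2.3}

Let $F$ and $G$ be finite-dimensional division $k$-algebras and $N$ a finite-dimensional $F$-$G$-bimodule. A \emph{representation} of $N$ is a triple $X=(U,V,\varphi)$, where $U$ is a right $F$-space, $V$ is a right $G$-space, both of finite dimension, and $\varphi:U\otimes_FN\to V$ is $G$-linear. Let $\varphi^\sharp:U\to\Hom_G(N,V)$ be the adjoint of $\varphi$, and define
$$\delta_X:\End_F(U)\times\End_G(V)\lra\Hom_G(U\otimes_FN,V),\qquad (a,b)\mapsto b\varphi-\varphi(a\otimes1).$$
Then $\End(X)=\Ker\delta_X$. We call $X$ \emph{rigid} if $\delta_X$ is surjective.

The next lemma is the rank two case of Ringel's theorem. We include a proof, which uses the reflections of \cite{DR}.

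\begin{Lem}\label{ranktwo}
If $X$ is a rigid representation of $N$, then $\DD(X)$ is contained in the two-element multiset $\{F,G\}$.
\end{Lem}

\begin{proof}
Let $f,g,n$ be the $k$-dimensions of $F,G,N$, and put $u:=\dim_FU$ and $v:=\dim_GV$. The source of $\delta_X$ has $k$-dimension $fu^2+gv^2$, and the target has $k$-dimension $nuv$. Hence
\begin{equation}\label{euler}
X\text{ is rigid}\iff\dim_k\End(X)=q(X):=fu^2+gv^2-nuv.
\end{equation}
We argue by induction on $u+v$, for all $F$, $G$ and $N$ simultaneously.

Every map in the image of $\delta_X$ sends $\Ker\varphi$ into $\Img\varphi$. As $\delta_X$ is surjective, $\varphi$ must be injective or surjective. The adjoint of $\delta_X(a,b)$ is $\Hom_G(N,b)\varphi^\sharp-\varphi^\sharp a$, so the same argument shows that $\varphi^\sharp$ is injective or surjective. We distinguish three cases.

(1) Suppose that $\varphi$ is injective. The natural homomorphism
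$$\End(X)\lra\End_F(U)\times\End_G(\Coker\varphi)$$
is surjective, as one sees by choosing a complement of $\Img\varphi$ in $V$. Its kernel has square zero. Thus $\DD(X)\subseteq\{F,G\}$.

(2) Suppose that $\varphi^\sharp$ is surjective. In the same way, $\End(X)\to\End_F(\Ker\varphi^\sharp)\times\End_G(V)$ is surjective with a kernel of square zero, and the assertion follows.

(3) In the remaining case $u,v>0$, the map $\varphi$ is surjective, and $\varphi^\sharp$ is injective. We construct two new representations.

Put $K:=\Ker\varphi$ and $N':=\Hom_F(N,F)$. There is a natural isomorphism $U\otimes_FN\simeq\Hom_F(N',U)$. Thus the inclusion of $K$ is the adjoint of an $F$-linear map $\psi:K\otimes_GN'\to U$, and $X^+:=(K,U,\psi)$ is a representation of the $G$-$F$-bimodule $N'$. Both $\End(X)$ and $\End(X^+)$ are identified with
$$\{a\in\End_F(U)\mid(a\otimes1)K\subseteq K\}.$$
The dimension of $K$ over $G$ is $v':=nu/g-v$.

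Put $C:=\Coker\varphi^\sharp$ and $N'':=\Hom_G(N,G)$. The projection $\pi:V\otimes_GN''\simeq\Hom_G(N,V)\to C$ defines a representation $X^-:=(V,C,\pi)$ of the $G$-$F$-bimodule $N''$. Both $\End(X)$ and $\End(X^-)$ are identified with the algebra of those $b\in\End_G(V)$ for which $\Hom_G(N,b)$ preserves $\Img\varphi^\sharp$. The dimension of $C$ over $F$ is $u':=nv/f-u$.

We have $\dim_kN'=\dim_kN''=n$. Substituting $v'$ for $v$, or $u'$ for $u$, does not change $fu^2+gv^2-nuv$. Therefore $q(X^+)=q(X^-)=q(X)$, and $X^+$ and $X^-$ are rigid by \eqref{euler}.

If both $v'\ge v$ and $u'\ge u$, then $nuv\ge2gv^2$ and $nuv\ge2fu^2$, whence $q(X)\le0$. This contradicts \eqref{euler}, since $\End(X)\ne0$. So the induction hypothesis applies to $X^+$ or to $X^-$.
\end{proof}

\section{Kernels of surjective derivations}\label{sect3}

This section proves Theorem \ref{main2}. We treat simple bimodules first, and then pass to bimodules of finite length and to the general case.

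\begin{Lem}\label{semisimple}
Let $\Lambda$ be a semisimple algebra and $\delta:\Lambda\to W$ a surjective derivation onto a simple bimodule. Then $\DD(\Ker\delta)\subseteq\DD(\Lambda)$.
\end{Lem}

\begin{proof}
Here $\Lambda$ is a finite-dimensional $k$-algebra. Write $\Lambda=\prod_l\Lambda_l$ with $\Lambda_l$ simple, and let $e_l$ be the identity of $\Lambda_l$. Since $W$ is simple, $W=e_jWe_i$ for some $i$ and $j$. If $l\ne i,j$ and $x\in\Lambda_l$, then $\delta(x)=\delta(x)e_l+x\delta(e_l)=0$.

Suppose $i=j$. Then $\delta(\Lambda_i)=W$ and $\delta(e_i)=\delta(1)=0$, so $\dim_kW<\dim_k\Lambda_i$. Write $\Lambda_i=M_r(D)$ with $D$ a division algebra. The diagonal matrix units, acting on the left, split $W$ into $r$ isomorphic nonzero right $\Lambda_i$-modules. Each of them has dimension at least $r\dim_kD$. Hence $\dim_kW\ge\dim_k\Lambda_i$, a contradiction.

Thus $i\ne j$. Put $\varphi:=-\delta(e_i)$. For $a\in\Lambda_i$ and $b\in\Lambda_j$, applying $\delta$ to $a=e_ia$ and to $be_i=0$ gives
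$$\delta(a)=-\varphi a\quad\text{and}\quad\delta(b)=b\varphi.$$
Write $\Lambda_i=\End_F(U)$ and $\Lambda_j=\End_G(V)$ with division algebras $F$ and $G$. By Morita theory, there is a $G$-$F$-bimodule $N_0$ such that $W\simeq\Hom_F(U,V\otimes_GN_0)$. With $N:=\Hom_G(N_0,G)$, this becomes an isomorphism of $\Lambda_j$-$\Lambda_i$-bimodules
$$W\simeq\Hom_G(U\otimes_FN,V).$$
So $X:=(U,V,\varphi)$ is a representation of $N$, and the restriction of $\delta$ to $\Lambda_i\times\Lambda_j$ is $\delta_X$. It follows that $X$ is rigid and
$$\Ker\delta=\End(X)\times\prod_{l\ne i,j}\Lambda_l.$$
Now Lemma \ref{ranktwo} finishes the proof.
\end{proof}

\begin{Lem}\label{simple}
Let $\Lambda$ have finite length over $R$, and let $\delta:\Lambda\to W$ be a surjective derivation onto a simple bimodule. Then $\DD(\Ker\delta)\subseteq\DD(\Lambda)$.
\end{Lem}

\begin{proof}
Put $Z:=\Ker\delta$ and $J:=\rad(\Lambda)$. The ideal $J$ is nilpotent and $W$ is simple, so $JW=WJ=0$. Consequently $\delta(xyz)=x\delta(y)z$ for $x,z\in\Lambda$ and $y\in J$. Hence $\delta(J)$ is a sub-bimodule of $W$, and equals $W$ or $0$.

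If $\delta(J)=W$, then $\Lambda=Z+J$. Thus $Z/(Z\cap J)\simeq\Lambda/J$ with $Z\cap J$ nilpotent, and $\DD(Z)=\DD(\Lambda)$.

If $\delta(J)=0$, then $J$ is a nilpotent ideal of $Z$, and $Z/J$ is the kernel of the induced surjective derivation $\Lambda/J\to W$. By Lemma \ref{semisimple}, $\DD(Z)=\DD(Z/J)\subseteq\DD(\Lambda/J)=\DD(\Lambda)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Put $Z:=\Ker\delta$.

Step 1: Assume that $\Lambda$ has finite length over $R$. We use induction on the length of $W$ as an $R$-module, for all such algebras at once. There is nothing to prove for $W=0$. Otherwise, choose a maximal sub-bimodule $W'$ of $W$, and put $\Lambda':=\delta^{-1}(W')$. This subalgebra is the kernel of the surjective derivation $\Lambda\to W/W'$. Hence $\DD(\Lambda')\subseteq\DD(\Lambda)$ by Lemma \ref{simple}. Moreover, $\delta$ restricts to a surjective derivation $\Lambda'\to W'$ with kernel $Z$. As $W'$ has smaller length than $W$, induction gives $\DD(Z)\subseteq\DD(\Lambda')$.

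Step 2: Let $\Lambda$ be arbitrary. By the Artin--Rees lemma, there is a $t\ge1$ with $Z\cap\mm^t\Lambda\subseteq\mm Z\subseteq\rad(Z)$. Since $\delta(\mm^t\Lambda)=\mm^tW$, the induced surjective derivation $\Lambda/\mm^t\Lambda\to W/\mm^tW$ has kernel
$$(Z+\mm^t\Lambda)/\mm^t\Lambda\simeq Z/(Z\cap\mm^t\Lambda).$$
By Step 1, $\DD(Z)=\DD(Z/(Z\cap\mm^t\Lambda))\subseteq\DD(\Lambda/\mm^t\Lambda)=\DD(\Lambda)$.
\end{proof}

\section{Residue division algebras under tilting}\label{sect4}

We now apply Theorem \ref{main2} to rigid objects and prove the remaining statements of the introduction.

\subsection{Rigid objects with two-term presentations}

The following proposition is the common source of all our applications. Parts (a) and (b) of its proof are known arguments, going back to Dehy and Keller \cite{DK}.

\begin{Prop}\label{rigid}
Let $\CC$ be a Hom-finite Krull--Schmidt triangulated $R$-category, and let $M$ and $X$ be rigid objects. Suppose that there is a triangle
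$$M_1\stackrel{f}{\lra}M_0\stackrel{p}{\lra}X\stackrel{q}{\lra}M_1[1]$$
with $M_0,M_1\in\add(M)$. Then $\DD(X)\subseteq\DD(M)$.
\end{Prop}

\begin{proof}
In a Krull--Schmidt category every morphism is the direct sum of an isomorphism and a radical morphism. After removing the first summand, we may assume that $f$ lies in the radical of $\CC$. Put
$$\Lambda:=\End(M_1)\times\End(M_0),\qquad W:=\Hom(M_1,M_0).$$
Then $W$ is a $\Lambda$-bimodule via $(b,a)\,w\,(b',a'):=awb'$, and $\delta(b,a):=af-fb$ defines a derivation $\Lambda\to W$. Let $Z$ be its kernel.

(a) \emph{The derivation $\delta$ is surjective.} Let $w\in W$. The composite $p\,w\,q[-1]:X[-1]\to X$ vanishes, since $X$ is rigid. So $pw=hf$ for some $h:M_0\to X$. Since $M$ is rigid, $qh=0$, and therefore $h=pa$ for some $a\in\End(M_0)$. Now $p(w-af)=0$, so $w-af=-fb$ for some $b\in\End(M_1)$. Thus $w=\delta(b,a)$.

(b) \emph{We have $\DD(\Lambda)\subseteq\DD(M)$.} By (a), every morphism $M_1\to M_0$ is radical. So $M_0$ and $M_1$ have no indecomposable summand in common, and
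$$\DD(\Lambda)=\DD(M_1)\sqcup\DD(M_0)=\DD(M_1\oplus M_0)\subseteq\DD(M).$$

(c) \emph{We have $\DD(X)=\DD(Z)$.} Let $E$ be the algebra of endomorphisms of the triangle, that is, of triples $(b,a,c)\in\Lambda\times\End(X)$ with
$$af=fb,\qquad cp=pa,\qquad b[1]q=qc.$$
The projection $E\to Z$ is surjective by the axioms of a triangulated category. If $(0,0,c)$ and $(0,0,c')$ lie in its kernel, then $c=c_1q$ and $c'=pc_2$ for suitable $c_1$ and $c_2$, so $cc'=0$. Hence $\DD(E)=\DD(Z)$.

The projection $E\to\End(X)$ is surjective as well. Indeed, for $c\in\End(X)$ we have $qcp=0$ by the rigidity of $M$. So $cp=pa$ for some $a$, and $(a,c)$ extends to an endomorphism of the triangle. Let $(b,a,0)$ lie in the kernel. Then $pa=0$ and $b\,q[-1]=0$, so $a$ and $b$ factor through $f$. Thus $1-a$ and $1-b$ are invertible, and $1-(b,a,0)$ is invertible in $E$. The kernel is therefore contained in $\rad(E)$, and $\DD(E)=\DD(X)$.

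Combining (a)--(c) with Theorem \ref{main2}, we obtain $\DD(X)=\DD(Z)\subseteq\DD(\Lambda)\subseteq\DD(M)$.
\end{proof}

\subsection{Silting and tilting: Proofs of Theorem \ref{main1} and Corollary \ref{cor1}}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
The stalk complex $A$ is a silting object of $\Kb{A}$ with endomorphism algebra $A$, and $T$ is the cone of a morphism in $\add(A)$. So (1) follows from Proposition \ref{rigid} with $M=A$. If $T$ is silting, then $\DD(B)$ and $\DD(A)$ have the same cardinality by Lemma \ref{count}. This gives (2).
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
(1) By definition, $\Ext^1_A(T,T)=0$ and there is an exact sequence $0\to A\to T^0\to T^1\to0$ with $T^0,T^1\in\add(T)$. So a projective resolution of $T$ of length at most $1$ is a two-term silting complex with endomorphism algebra $\End_A(T)$. Apply Theorem \ref{main1}(2).

(2) We may assume that $A$ is indecomposable, so that the ground ring can be taken to be local. Recall from \cite{AIR} that $(M,P)$ is $\tau$-rigid if $P$ is projective and $\Hom_A(M,\tau M)=0=\Hom_A(P,M)$. It is support $\tau$-tilting if moreover $|\ind(M)|+|\ind(P)|=|\ind(A)|$.

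Let $P_M=(P_1\to P_0)$ be a minimal projective presentation of $M$. There is an exact sequence $0\to\tau M\to\nu P_1\to\nu P_0$, where $\nu$ is the Nakayama functor. Applying $\Hom_A(M,-)$ and dualizing, we see that $\Hom_A(P_0,M)\to\Hom_A(P_1,M)$ is surjective. Its cokernel is $\Hom(P_M,P_M[1])$. Also $\Hom(P,P_M)=\Hom_A(P,M)=0$. Thus $T:=P_M\oplus P[1]$ is presilting.

The indecomposable summands of $P_M$ are the minimal presentations $P_Y$ of the indecomposable summands $Y$ of $M$. Non-isomorphic modules $Y$ give non-isomorphic complexes $P_Y$, none of which is a summand of $P[1]$. The homomorphism $\End(P_Y)\to\End_A(Y)$ is a surjection of local rings. Therefore $\DD(T)=\DD(M)\sqcup\DD(P)$, and Theorem \ref{main1}(1) gives the inclusion. For a support $\tau$-tilting pair, both sides have the same cardinality.

(3) Complete a right $\add(T)$-approximation $T_0\to T'$ to a triangle $T_1\to T_0\to T'\to T_1[1]$. Applying $\Hom(T,-)$ gives $\Hom(T,T_1[1])=0$, so $T_1\in\add(T)$. By Proposition \ref{rigid}, $\DD(T')\subseteq\DD(T)$. The other inclusion follows by symmetry.

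(4) Let $\End_R(M)$ and $\End_R(N)$ be non-commutative crepant resolutions of $R$. Iyama and Reiten \cite[Section 8]{IR} proved that $\Hom_R(M,N)$ is a tilting $\End_R(M)$-module of projective dimension at most $1$, with endomorphism algebra $\End_R(N)$. So the statement follows from (1).
\end{proof}

\subsection{Group actions: Proof of Corollary \ref{cor2}}

In this subsection $k$ is algebraically closed, and $A$ and $G$ are as in Corollary \ref{cor2}. For a complex $X$ and $g\in G$, let $X^g$ be $X$ with the new action $x*a:=x\,g(a)$. The group $G$ acts on isomorphism classes by $g\cdot X:=X^{g^{-1}}$. We call $X$ \emph{stable} if $X^g\simeq X$ for all $g$. In this case $\ind(X)$ is a $G$-set.

We encode $G$-sets by field extensions. Let $G$ permute the variables of $L:=k(x_g\mid g\in G)$ by left translation. Then $L$ is a Galois extension of $L_0:=L^G$ with group $G$. For a finite $G$-set $\Omega$, the equivariant maps $\Omega\to L$ form an $L_0$-algebra $\Map_G(\Omega,L)$. By Galois theory, $\Omega$ is isomorphic to the $G$-set of $L_0$-algebra homomorphisms $\Map_G(\Omega,L)\to L$.

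Let $G$ act diagonally on $A_L:=A\otimes_kL$. The skew group algebra $\Gamma:=A_L\rtimes G$ is a finite-dimensional $L_0$-algebra. For $X\in\Kb{A}$, put $X_L:=X\otimes_kL$ and $\widetilde X:=X_L\otimes_{A_L}\Gamma$. By adjunction,
\begin{equation}\label{induced}
\Hom(\widetilde X,\widetilde X[i])\simeq\bigoplus_{g\in G}\Hom(X_L,(X_L)^g[i])\simeq\bigoplus_{g\in G}\Hom(X,X^g[i])\otimes_kL.
\end{equation}

\begin{Lem}\label{centre}
Let $X\in\Kb{A}$ be basic and stable, and put $E:=\End(\widetilde X)$. Then the centre of $E/\rad(E)$ is isomorphic to $\Map_G(\ind(X),L)$ as an $L_0$-algebra.
\end{Lem}

\begin{proof}
Put $\Omega:=\ind(X)$. By \eqref{induced}, $E=\bigoplus_gE_g$ is $G$-graded. The component $E_g$ consists of the homotopy classes of chain maps $u:X_L\to X_L$ with $u(xa)=u(x)g(a)$ for all $a\in A_L$. In particular, $E_1=\End(X)\otimes_kL$ and $E_1/\rad(E_1)=\Map(\Omega,L)$.

Choose an isomorphism $t_g:X\to X^g$ for each $g$. Then $u_g:=t_g\otimes g$ is a unit of $E$ that lies in $E_g$. Conjugation by $u_g$ acts as $g$ on $L$, and sends the idempotent of a summand $Y$ of $X$ to the idempotent of a summand isomorphic to $g\cdot Y$. It follows that $\rad(E_1)E$ is a nilpotent ideal of $E$, with quotient
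$$\overline E=\bigoplus_{g\in G}\Map(\Omega,L)\,u_g.$$

The algebra $L\otimes_{L_0}L\simeq\prod_{g\in G}L$ acts on $\overline E$ by left and right multiplication, and its primitive idempotents project onto the homogeneous components. Hence every ideal of $\overline E$ is graded. A nonzero graded ideal meets the component $\Map(\Omega,L)$, because the $u_g$ are units, and so it cannot be nilpotent. Thus $\overline E=E/\rad(E)$.

A central element of $\overline E$ commutes with $L$, and therefore lies in $\Map(\Omega,L)$. An element of $\Map(\Omega,L)$ commutes with all $u_g$ exactly when it is $G$-equivariant.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
Let $P$ be a basic projective generator for $A$. It is stable, and $\ind(P)$ is isomorphic to the $G$-set of simple $A$-modules. The $\Gamma$-module $\widetilde P$ is a projective generator, so $\DD(\widetilde P)=\DD(\Gamma)$.

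By \eqref{induced}, the two-term complex $\widetilde T$ is presilting. It is silting, since $A$ lies in the thick subcategory generated by $T$, and $\widetilde A=\Gamma$. Theorem \ref{main1}, applied over the field $L_0$, gives $\DD(\widetilde T)=\DD(\widetilde P)$.

The centre of a semisimple algebra is the product of the centres of its residue division algebras. So Lemma \ref{centre} yields an isomorphism $\Map_G(\ind(T),L)\simeq\Map_G(\ind(P),L)$ of $L_0$-algebras. Hence $\ind(T)\simeq\ind(P)$ as $G$-sets.
\end{proof}

\subsection{Examples and open problems}

The first example shows that $\tau$-rigidity in Corollary \ref{cor1}(2) cannot be weakened to the vanishing of $\Ext^1$. It also shows that Proposition \ref{rigid} fails for presentations with three terms.

\begin{Bsp}
Let $D\ne k$ be a finite-dimensional division algebra over a field $k$, and put
$$A:=\begin{pmatrix}k&D&D\\0&k&D\\0&0&k\end{pmatrix}.$$
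Then $\DD(A)=\{k,k,k\}$, and $A$ has global dimension at most $2$. Let $\mathcal X$ be the full subcategory of those modules $(V_1,V_2,V_3)$ for which the matrix units $e_{12}$ and $e_{23}$ induce bijections $V_1\to V_2\to V_3$. It is closed under extensions. If we identify the three spaces by these bijections, then the three off-diagonal copies of $D$ act in the same way and define a $D$-module structure. So $\mathcal X$ is equivalent to the category of finite-dimensional right $D$-spaces. The row module $M=(D,D,D)$ therefore satisfies $\Ext^1_A(M,M)=0$ and $\End_A(M)\simeq D$.
\end{Bsp}

The second example shows that finiteness over a central subring is needed in Theorems \ref{main1}(1) and \ref{main2}, even for hereditary artinian rings.

\begin{Bsp}
Let $(K,\partial)$ be a differential closure of $\mathbb Q$. The derivation $\partial:K\to K$ is surjective, and its kernel is $\overline{\mathbb Q}$, which is not isomorphic to $K$. Make $N:=K\times K$ into a $K$-bimodule by
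$$(x,y)c:=(xc,yc),\qquad a(x,y):=(ax,\,ay+\partial(a)x).$$
It has dimension $2$ on each side, so $H:=\left(\begin{smallmatrix}K&N\\0&K\end{smallmatrix}\right)$ is a hereditary artinian ring with $\DD(H)=\{K,K\}$. Consider the $H$-module $X=(K,K,\varphi)$ with $\varphi(x,y)=y$. In the notation of Section \ref{sect2.3}, the kernel and cokernel of $\delta_X$ are $\End_H(X)$ and $\Ext^1_H(X,X)$, and
$$\delta_X(a,b)(x,y)=(b-a)y-\partial(a)x.$$
Hence $\Ext^1_H(X,X)=0$ and $\End_H(X)\simeq\overline{\mathbb Q}$. The projective resolution of $X$ is thus a two-term presilting complex whose residue division ring does not occur in $\DD(H)$.
\end{Bsp}

By Theorem \ref{main1}, the multiset $\DD(A)$ is preserved by every composite of derived equivalences given by two-term tilting complexes. For a longer complex, the cocycles of degree one in the endomorphism complex need not form a bimodule over the component of degree zero, and our descent breaks down. This leaves the following problems.

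\medskip
\textbf{Problem 1.} Is $\DD(A)$ invariant under all derived equivalences of Artin algebras?

\textbf{Problem 2.} Does Theorem \ref{main1}(1) hold for presilting complexes with three terms?

\textbf{Problem 3.} Do stable equivalences of Artin algebras preserve the multiset of endomorphism rings of the non-projective simple modules? A positive answer would strengthen the conjecture of Auslander and Reiten.

\end{document}
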